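\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Fol}{\mathcal{F}}
\newcommand{\base}{\mathbb{B}}
\newcommand{\Ver}{\mathcal{V}}
\newcommand{\VerF}{\mathfrak{V}}
\newcommand{\Lines}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem*{Rem*}{Remark}
\numberwithin{equation}{section}

\title{On the Affine Leaf of an Equidistant Foliation of Euclidean Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

The purpose of this note is to give a short and elementary proof of Boltner's
theorem that every equidistant foliation of Euclidean space has an affine leaf
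\cite[Thm.~2.1]{Bol}.

Such a foliation divides $\R^n$ smoothly into connected, properly embedded
submanifolds, possibly of different dimensions, which keep a constant distance from
one another. In the language of \cite{Mol} it is a singular Riemannian foliation
with closed leaves. The leaves form a metric space $\base$, and the full statement
of the theorem is that the soul of $\base$ is a point and the leaf over it is an
affine subspace.

For leaves of constant dimension this is due to Gromoll and Walschap \cite{GW}. Their
proof and the later ones have two parts. The soul construction of Cheeger and
Gromoll \cite{CG} reduces the problem to compact $\base$, and then one shows that a
compact $\base$ is a point. The second part is the difficult one. Gromoll and
Walschap settle it by a spectral sequence. In the singular case Boltner follows a
horizontal line to infinity and finds a limit leaf inside a hyperplane. For this he
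needs differentials of submetries between Alexandrov spaces, lifts of quasigeodesics,
the O'Neill tensor and two approximation arguments.

The simplest earlier proof known to us is the one indicated by Florit, Goertsches,
Lytchak and T\"oben \cite[Lem.~4.1 and Sect.~4.4]{FGLT}. It combines a shortened soul
construction with a result of Lytchak \cite[Cor.~1.3]{Lyt}, which covers the compact
case in the wider setting of manifolds without conjugate points. That result comes
from Poincar\'e recurrence for the quasigeodesic flow of $\base$. It depends on the
invariance of the Liouville measure \cite[Thm.~1.6]{LT}, and through it on
equifocality, on the stratification of the foliation and on the orbifold structure of
$\base$ along strata of low codimension.

We keep the division into two parts, and we keep Boltner's idea of a limit leaf in a
hyperplane. The simplification is to let the vector fields tangent to the leaves act
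on the vector space of all lines in $\R^n$. This action is given by an explicit
formula which is smooth everywhere, so singular leaves never need separate treatment,
and the compact case comes down to the single inequality \eqref{Eq:Estimate}. We use
only calculus, tubular neighborhoods and the symmetry of the shape operator. None of
the results cited in this note enters the proof.

The note is arranged as follows.

\medskip
In \textsc{Section~\ref{Sec:Preliminaries}} we define the action on lines. We show
that it changes neither the leaves met by a horizontal line nor the principal
curvatures in its direction.

\medskip
In \textsc{Section~\ref{Sec:Existence}} we carry out the soul construction and then
prove that a compact space of leaves is a point.

\section{Preliminaries}\label{Sec:Preliminaries}

This section fixes the notation and proves the three facts about horizontal lines on
which the argument rests.

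\subsection{Equidistant Foliations}

We write $d_A$ for the distance function of a set $A\subset\R^n$. The following
definition is that of \cite[Sect.~1.3]{Bol}.

\begin{Def}
A partition $\Fol$ of $\R^n$ into connected, properly embedded smooth submanifolds,
the \emph{leaves}, is an \emph{equidistant foliation} if $d_G$ is constant on $F$ for
all leaves $F,G$, and if each vector tangent to a leaf extends locally to a smooth
vector field tangent to all leaves.
\end{Def}

Let $\base$ be the set of leaves with the metric $\dist(F,G)$, and
$\pi\colon\R^n\to\base$ the projection. The leaf through $x$ is $F_x$, and
$\Ver_x:=T_xF_x$. A set is \emph{foliated} if it is a union of leaves. The distance
function of a foliated set is constant on each leaf.

Let $\VerF$ be the space of compactly supported smooth vector fields tangent to all
leaves. Their values at $x$ fill out $\Ver_x$, and their flows preserve each leaf. We
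shall use two standard observations.

\begin{enumerate}[(a)]
\item Any two points of a leaf are joined by a finite chain of flow lines of fields
in $\VerF$. Indeed, by the inverse function theorem the points that can be reached
from a given one form an open subset of the leaf, and the leaf is connected.
\item If $\xi\perp\Ver_x$ is short, then $x$ is the point of $F_x$ nearest to
$x+\xi$. A smooth curve $c$ with $c(0)=x$ satisfies $d_{F_x}(c(r))=o(r)$ if and only
if $c'(0)\in\Ver_x$. Both statements are read off in a tubular neighborhood.
\end{enumerate}

By a \emph{line} we mean an affine map $\gamma\colon\R\to\R^n$, with constant
velocity $\gamma'$. The lines form a vector space $\Lines$ of dimension $2n$, so
tangent vectors to $\Lines$ are again lines. We call $\gamma$ \emph{horizontal} if
$\gamma'\perp\Ver_{\gamma(t)}$ for all $t$.

\begin{Lem}\label{Lem:Transnormal}
If $\gamma'\perp\Ver_{\gamma(t)}$ for one $t$, then $\gamma$ is horizontal.
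\end{Lem}

\begin{proof}
The set of such $t$ is closed, being the common zero set of the functions
$\ip{X(\gamma(t))}{\gamma'}$, $X\in\VerF$. Let $a$ belong to it and let $t$ be close
to $a$. By (b) and equidistance, the segment from $\gamma(a)$ to $\gamma(t)$ realizes
the distance between the leaves through its ends, so it is perpendicular to both.
Hence the set is also open.
\end{proof}

\subsection{Moving Horizontal Lines}

Let $X\in\VerF$ have the flow $f_s$, and let $b\in\R$. In the coordinates
$(x,\xi)=(\gamma(b),\gamma')$ on $\Lines$ consider the cotangent lift of $f_s$,
that is, the flow
\begin{equation}\label{Eq:Lift}
   (x,\xi)\longmapsto\Bigl(f_s(x),\ \bigl((Df_s)_x^{T}\bigr)^{-1}\xi\Bigr).
\end{equation}
Its velocity at $\gamma$ is the line
\begin{equation}\label{Eq:Velocity}
   X^b_\gamma(t)=X(x)-(t-b)\,(DX)_x^{T}\,\xi .
\end{equation}
We denote by $\Gamma$ the group of diffeomorphisms of $\Lines$ generated by these
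flows, for all $X$ and all $b$.

\begin{Lem}\label{Lem:Moving}
Let $\gamma$ be horizontal. Then every $\sigma\in\Gamma\gamma$ is horizontal and has
the same speed as $\gamma$, and for every $t\in\R$
$$
   \{\sigma(t)\mid\sigma\in\Gamma\gamma\}=F_{\gamma(t)} .
$$
\end{Lem}

\begin{proof}
We first show that $X^b_\gamma(t)\in\Ver_{\gamma(t)}$. Let
$\eta\perp\Ver_{\gamma(t)}$. The line which passes through $\gamma(t)$ at time $t$
with velocity $\xi+r\eta$ is horizontal by Lemma~\ref{Lem:Transnormal}. At time $b$
this says
$$
   \ip{X\bigl(x-r(t-b)\eta\bigr)}{\xi+r\eta}=0 .
$$
The derivative at $r=0$ is $\ip{X^b_\gamma(t)}{\eta}=0$, as required.

Now let $\gamma_s$ be the image of $\gamma$ under the flow \eqref{Eq:Lift}. Since
$Df_s$ maps $\Ver_x$ onto $\Ver_{f_s(x)}$, its inverse transpose maps normal vectors
to normal vectors. So each $\gamma_s$ is horizontal, and the first step applies to
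it: for every $t$ the curve $c(s):=\gamma_s(t)$ is everywhere tangent to the leaves.
In particular $\partial_s\gamma_s(t)\perp\gamma_s'$ for all $t$. Differentiating in
$t$ shows that $|\gamma_s'|$ is constant. Moreover
$\dist(F_{c(s+r)},F_{c(s)})=o(r)$ by (b). Thus $s\mapsto\dist(F_{c(s)},F_{c(0)})$ has
derivative zero, and $c$ stays in $F_{\gamma(t)}$.

Conversely, by (a) the flows with $b=t$ suffice to move $\gamma(t)$ to any point of
its leaf.
\end{proof}

\begin{Rem*}
This is a form of equifocality, for which see \cite{Bol,AT,LT}. The lines
\eqref{Eq:Velocity} are vertical Jacobi fields in the sense of \cite{Wil,LT}. A
Hamiltonian description of singular Riemannian foliations on the cotangent bundle is
developed in \cite{NS}.
\end{Rem*}

\subsection{Principal Curvatures}

Fix a horizontal line $\gamma$, and let $M\subset\Lines$ be the set of horizontal
lines $\sigma$ with $\sigma(0)\in F_{\gamma(0)}$. By Lemma~\ref{Lem:Transnormal} it
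is the normal bundle of $F_{\gamma(0)}$, hence a submanifold. By
Lemma~\ref{Lem:Moving} it is $\Gamma$-invariant, so $X^b_\sigma\in T_\sigma M$ for
all $\sigma\in M$.

Let $S_\sigma$ be the shape operator of $F_{\gamma(0)}$ at $\sigma(0)$ in the
direction $\sigma'$, and let $\top$ denote orthogonal projection to
$\Ver_{\sigma(0)}$. By the Weingarten equation, $T_\sigma M$ consists of the lines
$J$ with $J(0)\in\Ver_{\sigma(0)}$ and $(J')^\top=-S_\sigma J(0)$. For these lines
\begin{equation}\label{Eq:Weingarten}
   J(t)^\top=(I-tS_\sigma)\,J(0).
\end{equation}

\begin{Lem}\label{Lem:Spectrum}
The operators $S_\sigma$, $\sigma\in\Gamma\gamma$, all have the same nonzero
eigenvalues.
\end{Lem}

\begin{proof}
Fix $b\neq0$ and put $G:=F_{\gamma(b)}$. For $\sigma\in\Gamma\gamma$ we have
$\sigma(b)\in G$, and we set
$$
   K_\sigma:=\{J\in T_\sigma M\mid J(b)\in T_{\sigma(b)}G\}.
$$
Evaluation at $b$ maps $K_\sigma$ onto $T_{\sigma(b)}G$, because
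$X^b_\sigma(b)=X(\sigma(b))$. Its kernel consists of the lines $J(t)=(1-t/b)v$ with
$v\in\Ver_{\sigma(0)}$ and $v=bS_\sigma v$. Therefore
$$
   \dim K_\sigma=\dim G+\dim\ker(I-bS_\sigma).
$$
On the other hand, by (b) the space $K_\sigma$ consists of the directions in which
the function $\tau\mapsto d_G(\tau(b))$ on $M$ has derivative zero at $\sigma$. This
function is $\Gamma$-invariant by Lemma~\ref{Lem:Moving}. So the differential of any
$\Phi\in\Gamma$ maps $K_\gamma$ onto $K_{\Phi\gamma}$, and $\dim\ker(I-bS_\sigma)$
does not depend on $\sigma\in\Gamma\gamma$.
\end{proof}

\begin{Rem*}
For regular leaves the constancy of the principal curvatures is proved in
\cite[Sect.~1.3]{Bol}. The idea of detecting focal points by Jacobi fields modulo the
vertical ones is also known, see \cite{LT,AR}.
\end{Rem*}

\section{Existence of an Affine Leaf}\label{Sec:Existence}

In Section~\ref{Sec:Soul} we construct the soul of $\base$ through its preimage in
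$\R^n$, following \cite[Sect.~2.1]{Bol} (compare \cite[Lem.~4.1]{FGLT}). This
preimage is an affine subspace. In Section~\ref{Sec:Compact} we see that it contains
only one leaf. Together the two sections give:

\begin{Thm}[Boltner]\label{Thm:Main}
For every equidistant foliation of $\R^n$ and every base point in $\base$, the soul
of $\base$ is a single point, and the leaf over this point is an affine subspace of
$\R^n$.
\end{Thm}

\subsection{The Soul Construction}\label{Sec:Soul}

Call a foliated set \emph{cobounded} if its image in $\base$ is bounded, or
equivalently if some compact ball meets all of its leaves.

Let $F$ be the leaf over the base point. A \emph{ray} is a unit speed line $\gamma$
with $d_F(\gamma(t))=t$ for all $t\geq0$. Rays are horizontal by
Lemma~\ref{Lem:Transnormal}; they are the lifts of the rays of $\base$ that start at
the base point. Let $C_1$ be what remains of $\R^n$ after removing the open balls
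$B_t(\gamma(t))$, for all rays $\gamma$ and all $t>0$.

\begin{Lem}
The set $C_1$ contains $F$ and is closed, convex, foliated and cobounded.
\end{Lem}

\begin{proof}
The balls belonging to one ray miss $F$, and their union is an open half-space. So
$C_1$ is closed and convex and contains $F$. By Lemma~\ref{Lem:Moving} the group
$\Gamma$ permutes the rays, and the set $A_t$ of all points $\gamma(t)$, with
$\gamma$ a ray, is foliated. Hence so is
$C_1=\{y\mid d_{A_t}(y)\geq t\text{ for all }t>0\}$.

Suppose $C_1$ contains leaves arbitrarily far from $F$. The shortest segments from a
fixed $p\in F$ to these leaves lie in $C_1$, and $d_F$ grows along them at unit
speed. They subconverge to a ray $\gamma$ with $\gamma(1)\in C_1$, contrary to the
definition of $C_1$.
\end{proof}

The dimension, the interior and the boundary $\partial C$ of a convex set $C$ are
taken relative to its affine hull.

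\begin{Lem}
Let $C$ be closed, convex, foliated and cobounded, with $\partial C\neq\emptyset$.
Then $d_{\partial C}$ attains a maximum on $C$. The set $C'$ where it does so is
closed, convex, foliated and cobounded, and $\dim C'<\dim C$.
\end{Lem}

\begin{proof}
Let $V$ be the affine hull of $C$. The flow of any $X\in\VerF$ preserves $C$. By the
inverse function theorem it maps the interior of $C$ to open subsets of $V$, so it
preserves the interior too. By (a) the interior is foliated, and hence so is
$\partial C$. Thus $d_{\partial C}$ is constant on leaves. Since $C$ is cobounded, it
attains a maximum $r>0$ on $C$, and $C'$ is closed, foliated and cobounded.

Now $C'$ is the set of centers of the closed $r$-balls of $V$ contained in $C$, so it
is convex. It contains no ball of $V$, for otherwise $C$ would contain a ball of
radius greater than $r$. Hence $\dim C'<\dim C$.
\end{proof}

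Put $C_{i+1}:=C_i'$ as long as $\partial C_i\neq\emptyset$. The dimension drops at
each step, so we arrive at a nonempty set $C_m$ without boundary. It is open and
closed in its affine hull, and is therefore a foliated, cobounded \emph{affine
subspace}. The \emph{soul} of $\base$ is $\pi(C_m)$.

\subsection{Foliations with Compact Space of Leaves}\label{Sec:Compact}

\begin{Prop}\label{Prop:Compact}
If $\base$ is bounded, then $\Fol$ has only one leaf.
\end{Prop}

\begin{proof}
Suppose there are two leaves. A shortest segment between them extends to a horizontal
line $\gamma$ of unit speed.

By Lemma~\ref{Lem:Spectrum} the operators $S_\sigma$, $\sigma\in\Gamma\gamma$, have
only finitely many eigenvalues $\lambda$ between them. So there is $t_0>0$ such that
$|1-t\lambda|\geq1$ for all these $\lambda$ and all $t\geq t_0$. As $S_\sigma$ is
symmetric, \eqref{Eq:Weingarten} gives $|J(0)|\leq|J(t)|$, and hence
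$$
   t\,|J'|=|J(t)-J(0)|\leq 2\,|J(t)|,
$$
for all $J\in T_\sigma M$ and $t\geq t_0$. For $J=X^t_\sigma$ this reads
\begin{equation}\label{Eq:Estimate}
   \bigl|(DX)_{\sigma(t)}^{T}\,\sigma'\bigr|\leq\frac{2}{t}\,\bigl|X(\sigma(t))\bigr|
   \qquad(X\in\VerF,\ \sigma\in\Gamma\gamma,\ t\geq t_0).
\end{equation}

Let $N\subset\R^n\times S^{n-1}$ be the set of all limits of sequences
$(\sigma_j(t_j),\sigma_j')$ with $\sigma_j\in\Gamma\gamma$ and $t_j\to\infty$. Some
compact ball meets every leaf, and by Lemma~\ref{Lem:Moving} we can choose the points
$\sigma_j(t_j)$ in this ball. So $N$ is not empty. It is invariant under the maps
\eqref{Eq:Lift}, because they are continuous and can be applied to $\sigma_j$ with
$b=t_j$. Finally, horizontality and \eqref{Eq:Estimate} give in the limit
$$
   \ip{X(x)}{\xi}=0\quad\text{and}\quad (DX)_x^{T}\,\xi=0
   \qquad\text{for all }(x,\xi)\in N,\ X\in\VerF .
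$$

The second equation says that on $N$ the flows \eqref{Eq:Lift} leave $\xi$
unchanged. So if $(x,\xi)\in N$, then $F_x\times\{\xi\}\subset N$ by (a). The first
equation now shows that the fixed vector $\xi$ is normal to $F_x$ everywhere. Hence
$F_x$ lies in the hyperplane $x+\xi^\perp$. But then $d_{F_x}(x+t\xi)=t$ for all
$t\geq0$, and $\base$ is unbounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
The fields in $\VerF$ are tangent to the foliated affine subspace $C_m$. So the
leaves in $C_m$ form an equidistant foliation of this Euclidean space, and its space
of leaves is bounded. By Proposition~\ref{Prop:Compact}, $C_m$ is a single leaf.
\end{proof}

\begin{Rem*}
As befits a soul, the point $\pi(C_m)$ is totally convex: no nonconstant geodesic of
$\base$ starting there comes back. To see this, subdivide such a geodesic of length
$l$ so that any two consecutive pieces form a shortest path. Over the division points
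choose $x_0\in C_m,x_1,x_2,\dots$, each as close as possible to the one before.
Equality in the triangle inequality puts them in order on a straight line, which
leaves $C_m$ perpendicularly. The last of them therefore has distance $l$ from $C_m$.
\end{Rem*}

\begin{Rem*}
Proposition~\ref{Prop:Compact} fails for disconnected leaves, as the cosets of
$\mathbb{Z}$ in $\R$ show. It also fails for connected leaves that are merely closed
sets. The plane has equidistant decompositions into spirals, two of which have an
endpoint, whose space of leaves is a compact interval \cite[Thm.~1]{Suk}.
\end{Rem*}

\end{document}
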